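# Canonizing Circular-Arc Graphs and Circle Graphs in Logarithmic Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that any representation of a circular-arc (CA) graph can be turned into a canonical one in uniform $\mathsf{NC}^1$. The same holds for chord diagrams of circle graphs. This is optimal: for both classes, isomorphism of graphs given by representations is $\mathsf{NC}^1$-complete. For CA graphs we find flip sets that occur in every normalized representation, unless the overlap graph is a join, in which case its parts can be treated separately. These sets can also be found from the adjacency matrix in logspace. As a by-product, the parameter disappears from Chandoo's $\mathcal O(k+\log n)$ space bound.

## 1 Introduction

A finite family of arcs on a circle defines two graphs. Joining the arcs that intersect gives a *CA graph*. Joining the arcs whose chords cross gives a *circle graph*. In either case the family is a *representation* of the graph, and one graph can have exponentially many of them. The canonical representation problem asks to select one so that isomorphic graphs receive the same family. Solving it also solves the isomorphism problem.

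Canonical representations can be computed in logspace for interval graphs [20], Helly CA graphs [21] and proper CA graphs [22]. For all CA graphs, Chandoo [4] obtained space $\mathcal O(k+\log n)$, where $k$ counts certain ambiguous vertices and can be linear in $n$. His later paper [5] gives logspace for a class containing the CA graphs without induced 4-cycles. Hsu's polynomial-time isomorphism test [17] was refuted in [10], and Krawczyk [23] has since given a linear-time canonization algorithm. Kalisz, Klavík and Zeman [19] canonize circle graphs in almost linear time. These last two algorithms are sequential.

Logspace looks like the limit, since isomorphism of interval graphs is $\mathsf L$-hard [20]. We show that this hardness comes entirely from finding *some* representation.

**Theorem 1.**

1. *Given any representation of a colored CA graph, a canonical representation can be computed in uniform $\mathsf{NC}^1$.*
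2. *The same holds for colored circle graphs.*
3. *For both classes, isomorphism of graphs given by representations is $\mathsf{NC}^1$-complete under $\mathsf{TC}^0$ many-one reductions.*

The input representations need not be normalized or related to each other in any way. We know of no earlier bound below logspace even for interval graphs or permutation graphs given by representations. The main theorem of [4] follows in a stronger form.

**Theorem 2.** *Given an adjacency matrix, one can decide in logspace whether the graph is a CA graph and, if so, compute a canonical representation. For this input format, $\mathsf{NC}^1$ suffices if and only if $\mathsf L=\mathsf{NC}^1$.*

Several ideas come from earlier work. Flipping arcs is due to McConnell [25] and was used for canonization in [21, 4]. The use of modules of the overlap graph is due to Hsu [17] and Krawczyk [23]. Our structural lemmas are close to Krawczyk's description of normalized representations, but we prove them directly. Our propagation of signs resembles the recognition method of [12]. Split trees are used for circle graph canonization in [19].

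Section 2 fixes notation and normalizes representations in constant depth. Section 3 extends Buss's tree algorithm to trees whose nodes have a few admissible orders. Section 4 applies it to interval matrices, and Sections 5 and 6 treat CA graphs and circle graphs. Section 7 contains the lower bounds.

## 2 Preliminaries

Vertices are colored by binary strings, and isomorphisms preserve colors. We write $N[v]$ for the closed neighborhood and $D(v)=V\setminus N[v]$. A vertex is *universal* if $D(v)=\emptyset$, and *twins* are vertices with equal closed neighborhoods. A *co-component* is a component of the complement graph. A *module* is a nonempty vertex set such that each outside vertex is adjacent to all or none of it. A member of a set family is *strong* if it is nested with or disjoint from every other member.

All circuit classes are DLOGTIME-uniform, so $\mathsf{TC}^0\subseteq\mathsf{NC}^1\subseteq\mathsf L$. The corresponding function classes are closed under composition and under polynomially many parallel calls. The class $\mathsf{TC}^0$ is first-order logic with counting and arithmetic [1], and it contains sorting.

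### 2.1 Arcs, Chords and Representations

A *representation* $\rho$ is a word containing the letters $l(v)$ and $r(v)$ once for each $v\in V$. We write it clockwise around a circle, and $\rho(v)$ is the arc from $l(v)$ to $r(v)$. The *model* of $\rho$ is obtained by renaming the vertices $1,\dots,n$ in order of first occurrence and listing their colors.

Two arcs are disjoint ($\mathtt{di}$), or the first contains the second ($\mathtt{cs}$), or it is contained in the second ($\mathtt{cd}$), or they cover the circle ($\mathtt{cc}$), or their endpoints alternate ($\mathtt{ov}$). In the last case they *overlap*. These types form the *CA matrix* $\lambda$ of $\rho$, and the $\mathtt{ov}$-entries form its *overlap graph* $O$. Circle graphs are exactly the overlap graphs. If $l(v)$ precedes $r(v)$ for all $v$, we speak of an *interval representation* and an *interval matrix*.

To *canonize* a class of graphs or matrices means to turn each representation of a member into a representation of the same member, so that isomorphic members receive identical models.

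Let $S\subseteq V$. We call $S$ *connected* if $O[S]$ is connected. The endpoints of $S$ cut the circle into open arcs, the *gaps* of $S$. A *run* of $S$ is a maximal sequence of cyclically consecutive letters belonging to $S$. A set with at most four runs is named by eight positions, so we may quantify over such sets in $\mathsf{TC}^0$. A vertex *separates* two points if its arc contains exactly one of them.

**Lemma 3.**

1. *If $S$ is connected, any two gaps of $S$ are separated by a vertex of $S$. Hence a connected set outside $S$ without $O$-edges to $S$ has all its endpoints in one gap of $S$.*
2. *Given $\rho$ and any $S$, the components of $O[S]$ can be computed in $\mathsf{TC}^0$.*

*Proof.* (1) Points in two different gaps divide the circle into two arcs, both containing endpoints of $S$. If no vertex of $S$ has an endpoint in each, then $S$ is disconnected.

(2) Vertices $u,v$ lie in different components iff some arc contains both endpoints of $u$, no endpoint of $v$, and both or neither of the endpoints of each vertex of $S$. Sufficiency is clear. For necessity, take the gap of the component of $v$ that contains the endpoints of $u$, and use (1). ∎

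### 2.2 Normalized Representation

Let $G$ have no twins and no universal vertices. Its *neighborhood matrix* $\lambda_G$ [17, 4] has the following entry at $(u,v)$:

- $\mathtt{di}$ if $u,v$ are non-adjacent;
- $\mathtt{cd}$ if $N[u]\subset N[v]$, and $\mathtt{cs}$ if $N[v]\subset N[u]$;
- $\mathtt{cc}$ if $u,v$ are adjacent and no vertex of $D(u)$ is equal or adjacent to a vertex of $D(v)$;
- $\mathtt{ov}$ otherwise.

Hsu showed that $\lambda_G$ is a CA matrix whenever $G$ is a CA graph. We need a constant-depth version.

**Lemma 4.** *A representation of $G$ can be turned into a representation of $\lambda_G$ in $\mathsf{TC}^0$.*

*Proof.* Place the endpoints at the integer points of a circle of length $m=2n$ and regard the arcs as open. First move every $r(v)$ simultaneously clockwise to the nearest $l(w)$ with $w\in D(v)$. Open arcs $u,v$ meet iff $l(u)\in[l(v),r(v))$ or vice versa, so this creates no edge.

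Then move every $l(v)$ counterclockwise, possibly by distance zero, to the nearest $r(w)$ with $w\in D(v)$. Again the graph is unchanged. A left endpoint that stopped a move in the first round stays in place. Thus every arc now touches the arc of a non-neighbor at both ends.

Let $A(v)$ be the resulting arc and $A^*(v)$ the interior of its complement. An open arc containing an endpoint of $v$ meets a non-neighbor of $v$. Therefore:

$(\ast)$ An open arc that avoids all $A(w)$ with $w\in D(v)$ lies in $A(v)$ or in $A^*(v)$.

It follows that $N[u]\subseteq N[v]$ iff $A(u)\subseteq A(v)$.

Next, adjacent $u,v$ have entry $\mathtt{cc}$ iff $A^*(u)\cap A^*(v)=\emptyset$. Sufficiency holds because the arcs of $D(u)$ lie in $A^*(u)$ and those of $D(v)$ lie in $A^*(v)$. For necessity, each $w\in D(v)$ satisfies $N[w]\subseteq N[u]$, so $A(w)\subseteq A(u)$. Hence $(\ast)$ applies to $A^*(u)$. Symmetrically, the arcs of the nonempty set $D(u)$ lie in $A(v)$. They also lie in $A^*(u)$, so $A^*(u)\subseteq A(v)$.

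It remains to break ties. Move both endpoints of $v$ outward by the possibly negative amount
$$\frac{2|A(v)|-m-1/2}{10m}.$$
Distinct endpoints keep their order, so pairs without a common endpoint have the correct type. Arcs with a common left or a common right endpoint are nested and distinct, and the longer one moves further outward.

Finally, let $r(u)=l(v)$. If $|A(u)|+|A(v)|\le m$, the arcs are disjoint, and their shifts have negative sum, so they move apart. Otherwise their entry is $\mathtt{cc}$, and their shifts have positive sum, so they come to cover the circle. Sorting the endpoints gives the required word. ∎

**Lemma 5.** *If CA matrices can be canonized in $\mathsf{NC}^1$, then so can CA graphs.*

*Proof.* Delete the universal vertices. Keep one vertex of each twin class and color it by the multiset of colors in its class. Apply Lemma 4 and canonize the matrix. Then replace each endpoint by the corresponding endpoints of its twin class, sorted by color. Finally, sort the universal vertices by color, prepend their left endpoints and append their right endpoints. ∎

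## 3 Trees with Options

Rooted trees are given by their ancestor relation, from which a parenthesis string is obtained in $\mathsf{TC}^0$ by counting. Buss [3] proved that there is a linear order on isomorphism types of rooted trees that is decidable in $\mathsf{NC}^1$ from such strings.

This extends to trees labeled by binary strings. Below a node with label $b_1\dots b_m$, attach two leaves and, for each $i$, a path with $2i+b_i$ nodes. The original nodes are then those with at least two children, and their labels can be read off.

**Definition 6.** A *scheme* is a rooted tree whose nodes are *free* or *bound*. A free node has a label. A bound node has a nonempty set of at most four *options*, each consisting of a label and a linear order of its children. Isomorphisms of schemes preserve labels and sets of options.

An *arrangement* selects an arbitrary order of the children at each free node and an option at each bound node. The resulting ordered labeled tree, without node names, is its *shape*.

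**Lemma 7.** *Given a scheme, an arrangement can be computed in $\mathsf{NC}^1$ such that isomorphic schemes receive equal shapes.*

*Proof.* As in Lindell's algorithm [24], we treat a large child separately. A child of $t$ is *heavy* if its subtree has more than half the nodes of the subtree of $t$, and *light* otherwise. Define an unordered labeled tree $U(t)$ as follows.

- If $t$ is free with label $a$, the root has label $(0,a)$. Its subtrees are the $U(s)$ for the children $s$ of $t$.
- If $t$ is bound, the root has label $(1)$. If $t$ has a heavy child $h$, we attach one copy of $U(h)$ to the root. For each option $(a,\prec)$ we attach an *option node* labeled $(2,a,j)$, where $j$ is the position of $h$ in $\prec$, or $0$ if there is no heavy child. For each light child $s$, at position $i$ in $\prec$, the option node gets a child labeled $(3,i)$ whose only subtree is $U(s)$.

Let the scheme have $N$ nodes. A copy of $x$ in $U(t)$ is specified by choosing an option at each bound node where the path from $t$ to $x$ continues to a light child. There are at most $\log_2N$ such nodes. The choices therefore form a base-4 number below $N^2$, and every node of $U(t)$ has a name of $\mathcal O(\log N)$ bits. Counting light steps determines which digit belongs to which ancestor. Ancestry in $U(t)$ then amounts to ancestry in the scheme and a prefix test on digits. Hence all $U(t)$ are computable in $\mathsf{TC}^0$.

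Now apply Buss's order at all nodes in parallel. At a free node, sort the children $s$ by $U(s)$. At a bound node, select an option whose option node has a least subtree. Break ties by input order.

We claim that the shape below $t$ depends only on the isomorphism type of $U(t)$. At a free node, this type determines the label and the sorted sequence of types $U(s)$. At a bound node, it determines the type of $U(h)$ and of a least option subtree. These give the selected label and the type $U(s)$ at every position. The claim follows by induction. Isomorphic schemes have isomorphic trees $U$, which proves the lemma. ∎

## 4 Flip Trick

To *flip* $X\subseteq V$ is to exchange $l(v)$ and $r(v)$ for all $v\in X$. Each entry of the new matrix $\lambda^{(X)}$ depends only on the old entry and on which of its two vertices lie in $X$ [25]. We record membership in $X$ as an extra color bit of $\lambda^{(X)}$.

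A possibly empty set $X$ is a *flip set* if $\lambda^{(X)}$ is an interval matrix. If $X$ consists of the arcs of $\rho$ through a point $p$, then flipping $X$ and cutting at $p$ gives an interval representation. We can canonize it and flip $X$ back. This section provides the middle step.

A *realizer* of a poset $P$ is a pair of linear orders $(<_1,<_2)$ whose intersection is $P$. A *common interval* is a nonempty set that is consecutive in both. We use the following standard consequence of Gallai's theory of transitive orientations ([13, 11]; see [15] for common intervals).

**Fact 8.** *The strong common intervals of a realizer of $P$ are the strong modules of the comparability graph of $P$. In their inclusion tree, the poset formed by the children of any inner node is an antichain, or its only realizers are those induced by $(<_1,<_2)$ and $(<_2,<_1)$.*

**Lemma 9.** *Interval matrices can be canonized in $\mathsf{NC}^1$, with interval representations as input and output.*

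*Proof.* Let $Q$ be the set of maximal cliques of the intersection graph. They correspond bijectively to the places where a left endpoint is immediately followed by a right endpoint. Insert a tiny interval of a reserved color at each such place.

The containment order $P$ on $V\cup Q$ depends only on the matrix, since $q<_Pv$ iff $v\in q$. Decreasing left endpoints and increasing right endpoints give a realizer $(<_1,<_2)$. Its strong common intervals are first-order definable.

We turn their tree into a scheme. Leaves are free and labeled by their colors. Antichain nodes are free with a fixed label, and an order of their children stands for the realizer consisting of this order and its reverse. Every other node is bound. It has one option for each realizer $(\prec_1,\prec_2)$ of its children: the order is $\prec_1$, and the label lists $\prec_2$ in terms of $\prec_1$-positions. By Fact 8, the scheme depends only on the colored poset $P$.

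Apply Lemma 7. Comparing elements at their lowest common ancestor gives a new realizer $(<_1',<_2')$ of $P$. Up to renaming, this colored pair of orders is determined by the shape.

We convert it into intervals. Since $Q$ is an antichain, $<_2'$ and the reverse of $<_1'$ agree on $Q$. Place $Q$ on a line in this order. Insert the left endpoints according to the reverse of $<_1'$ and the right endpoints according to $<_2'$. Between consecutive points of $Q$, put right endpoints before left endpoints.

Now $l(v)<q<r(v)$ iff $q<_Pv$. In particular $l(v)<r(v)$, as $v$ lies in a maximal clique. Containment agrees with $P$. By the last placement rule, two intervals meet iff they share a point of $Q$. So we have represented the given matrix, and the model depends only on the shape. ∎

## 5 Circular-Arc Graphs

The approach of [4] needs a polynomial-size, isomorphism-invariant family containing a flip set. Such a family does not always exist. In the complement of a matching with $m$ edges, the arcs through any point include exactly one vertex from at least $m-1$ pairs, because two pairs induce a 4-cycle. The orbit of such a set has at least $2^{m-1}$ members.

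In this example the overlap graph has several co-components. We show that this is the only obstacle. Throughout the section, $\rho$ represents a CA matrix $\lambda$, and edges and modules refer to its overlap graph $O$.

For overlapping $u,v$, let $s(u,v)=+1$ if $r(u)\in\rho(v)$, and $s(u,v)=-1$ if $l(u)\in\rho(v)$. Two edges $uv,uw$ are *linked* if $v\ne w$ do not overlap. The signs obey two rules.

- **(S1)** $s(v,u)=-s(u,v)$.
- **(S2)** If $uv,uw$ are linked, then $s(u,v)=s(u,w)$ iff $v,w$ are nested.

For (S2), arcs that contain the same endpoint of $u$ and miss the other are neither disjoint nor a circle cover. Arcs that contain different endpoints of $u$ are not nested.

### 5.1 Invariant Flip Sets

The equivalence classes generated by linking are the *edge classes* of $O$.

**Fact 10** (Gallai [13]). *Let a graph on $V$ and its complement be connected, with $|V|\ge2$. Then the maximal modules other than $V$ partition $V$. The edges between different parts form one edge class $E^*$, which is the only class touching all vertices.*

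In this subsection, let $|V|\ge2$ and let the complement of $O$ be connected. A *block* is a maximal connected module other than $V$.

If $O$ is disconnected, the blocks are its components, and we put $E^*=\emptyset$. Otherwise they are the components of the parts in Fact 10. In both cases the blocks partition $V$, and $E^*$ is the set of edges between different blocks. By (S1) and (S2), **the matrix determines the signs on $E^*$ up to one common factor $\pm1$.**

**Definition 11.** Let $C$ be a block and let $x\notin C$ overlap no vertex of $C$. By Lemma 3, the endpoints of $x$ lie in one gap $g$ of $C$. Let $p^-$ be a point immediately after the beginning of $g$, and $p^+$ a point immediately before its end. Let $X^\pm(C,x)$ be the set of vertices whose arcs contain $p^\pm$. We write $f(\rho)$ for the family of all these sets.

Every block has such an $x$, since it is a proper module and the complement of $O$ is connected. Thus $f(\rho)$ is a nonempty family of $\mathcal O(n^2)$ flip sets.

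**Lemma 12.** *The unordered pair $\{X^-(C,x),X^+(C,x)\}$ depends only on $\lambda$, $C$ and $x$. It is first-order definable from these and the signs on $E^*$. In particular, $f(\rho)$ depends only on $\lambda$ and is preserved by isomorphisms.*

*Proof.* Say that $a$ *covers* $b$ if $\lambda_{a,b}\in\{\mathtt{cs},\mathtt{cc}\}$, that is, if $\rho(a)$ contains both endpoints of $b$. We decide membership for each vertex $y$. Since $C$ is a module, there are three cases.

*Case 1: $y\in C$.* Then $y$ has no endpoint in $g$. It belongs to both sets if it covers $x$, and to neither otherwise.

*Case 2: $y\notin C$ overlaps no vertex of $C$.* By Lemma 3, all endpoints of $C$ lie on one side of $y$. Each of $p^\pm$ is next to such an endpoint. So $y$ belongs to both sets if it covers the vertices of $C$, and to neither otherwise.

*Case 3: $y\notin C$ overlaps all of $C$.* For $w\in C$, put $e(w)=+1$ if $w$ covers $x$, and $e(w)=-1$ otherwise. Then $\rho(w)$ contains $g$ iff $e(w)=+1$, and it contains $r(y)$ iff $s(y,w)=+1$. Lemma 3 gives
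$$r(y)\in g\iff \forall w\in C:\ s(y,w)=e(w),$$
$$l(y)\in g\iff \forall w\in C:\ s(y,w)=-e(w).$$
At most one of these holds. In the first situation $y$ belongs only to $X^-$, and in the second only to $X^+$. If neither holds, $y$ has no endpoint in $g$ and the rule of Case 1 applies.

All signs used belong to $E^*$, and negating them exchanges $X^-$ and $X^+$. ∎

### 5.2 Canonization

A block may have many runs. To compute blocks and co-components, we break them into pieces with few runs.

**Lemma 13.** *Let $O$ be connected, let $C$ be a connected module (possibly $V$), and let $K\neq V$ be a co-component of $O[C]$. Then $K$ has at most two runs.*

*Proof.* The set $K$ is a module, so some $y\notin K$ overlaps all of it. The endpoints of $y$ lie in two *opposite* gaps of $K$, meaning that $|K|$ endpoints of $K$ lie on either side.

Suppose a third gap contains an endpoint. As $O$ is connected, some $t\notin K$ has exactly one endpoint there. If $t$ overlaps no vertex of $K$, then $t\notin C$ and $t$ overlaps no vertex of $C$. By Lemma 3, its endpoints then lie in one gap of $C$, hence in one gap of $K$, which is false. So $t$ overlaps all of $K$ and joins another pair of opposite gaps.

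The four gaps cut the cyclic word of $K$ into nonempty pieces $\alpha\beta\alpha'\beta'$. Any two consecutive pieces contain every vertex of $K$ once. Hence $\alpha,\alpha'$ contain the same vertices and $\beta,\beta'$ contain the others. Every vertex of the first kind overlaps every vertex of the second, although $K$ is a co-component. ∎

**Lemma 14.** *The co-components of $O$ can be computed from $\rho$ in $\mathsf{TC}^0$. If there is only one and $|V|\ge2$, so can the blocks and $f(\rho)$.*

*Proof.* If there are several co-components, then $O$ is connected and Lemma 13 applies with $C=V$. Thus $u,v$ lie in different co-components iff some set with at most two runs contains $u$, omits $v$, and is completely joined to its complement.

If $O$ is disconnected, Lemma 3 gives the blocks. Otherwise, $u,v$ lie in one block iff they lie in a connected module other than $V$ with at most four runs. Sufficiency is immediate. For necessity, let $C$ be their block. If $O[C]$ has one co-component, take $C$. If it has several, take the union of two that together contain $u$ and $v$. This is a connected module, and Lemma 13 bounds its runs. The criterion is in $\mathsf{TC}^0$ by Lemma 3, and Definition 11 is first-order. ∎

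**Theorem 15.** *CA matrices can be canonized in $\mathsf{NC}^1$.*

*Proof.* We may assume $|V|\ge2$. Let $V_1,\dots,V_k$ be the co-components of $O$.

Suppose $k=1$. Every $X\in f(\rho)$ is the set of arcs through a point of $\rho$, so we have an interval representation of $\lambda^{(X)}$. Canonize all of these by Lemma 9, select one with the least model, and flip its marked vertices back. By Lemma 12, isomorphic inputs produce the same set of models.

Suppose $k\ge2$. For each $i$ choose $y\notin V_i$. Let $X_i$ consist of the vertices of $V_i$ whose arcs contain $r(y)$. The other arcs of $V_i$ contain $l(y)$. By (S2), two non-overlapping vertices of $V_i$ lie in the same member of $\{X_i,V_i\setminus X_i\}$ iff they are nested. Since $V_i$ is a co-component, this unordered pair depends only on $\lambda$.

Restrict $\rho$ to $V_i$ and flip either member of the pair. One endpoint of $y$ is now in no arc, and the other is in all of them. So we obtain pairwise intersecting intervals. Canonize both versions by Lemma 9 and keep one with the smaller model. It has the form $\alpha_i\beta_i$, where $\alpha_i$ consists of all left endpoints and $\beta_i$ of all right endpoints.

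Sort the parts by their models and form
$$\alpha_1\cdots\alpha_k\,\beta_1\cdots\beta_k.\tag{1}$$
Vertices of different parts overlap in this word, and entries within a part are unchanged. Flipping the marked vertices back gives a representation of $\lambda$. Its model depends only on the multiset of the chosen models. ∎

Together with Lemma 5, this proves Theorem 1(1).

*Proof of Theorem 2.* By Theorem 1(1), it suffices to find some representation in logspace. Remove twins and universal vertices, compute $\lambda=\lambda_G$, and assume for now that $G$ is a CA graph. We use Reingold's logspace algorithm for undirected connectivity [26], first to find the co-components of $O$. It also solves consistent systems of equations $a=\pm b$ over $\{\pm1\}$, using one node for each variable and value.

If there are several co-components, compute one member of each pair $\{X_i,V_i\setminus X_i\}$ from the nesting rule above. Construction (1) works for any choice of members, so their union is a flip set. If there is only one co-component, compute $E^*$ and the blocks. Solve (S1) and (S2) on $E^*$, and obtain a flip set from Lemma 12.

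An interval representation of an interval matrix can be found in logspace [21, Theorem 5.5]. Flip it back and restore the removed vertices. For an arbitrary input graph, run this procedure with a clock and check whether the output represents the graph.

If $\mathsf L=\mathsf{NC}^1$, the computed function is in $\mathsf{NC}^1$. The converse follows from the $\mathsf L$-hardness of interval graph isomorphism [20]. ∎

## 6 Circle Graphs

Now only $O$ has to be preserved. We identify $l(v)$ and $r(v)$ with $v$ and call the resulting word a *diagram*.

Let $O$ be connected. The *frontier* of a vertex set consists of its vertices with a neighbor outside it. A *split* is a partition of $V$ into two nonempty *sides* whose frontiers are completely joined. Two splits *cross* if each side of one meets both sides of the other. A split is *strong* if it crosses no split.

**Fact 16** (Cunningham [9], see also [14]; Bouchet [2, Statement 4.4]). *Let $O$ be a connected circle graph with at least three vertices.*

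1. *There is a unique tree $T$ with leaf set $V$ and no nodes of degree two whose edges induce exactly the strong splits.*
2. *The branches of an inner node $t$ are the leaf sets of the components of $T-t$. Let $Q_t$ be the graph on the branches in which two are adjacent iff an edge of $O$ joins them. Then $Q_t$ is complete, a star, or has a unique diagram up to rotation and reversal.*
3. *If $Q_t$ is complete or a star, every bipartition of its branches gives a split. Every split that is not strong arises in this way.*

The next lemma belongs to the known theory of circle graphs (compare [8, 6]). A direct proof is in the Appendix.

**Lemma 17.** *In every diagram of a connected circle graph, each side of a strong split has at most two runs.*

**Lemma 18.** *Given a diagram and a vertex $z$, the tree $T$ rooted at $z$ and a diagram of each $Q_t$ can be computed in $\mathsf{TC}^0$.*

*Proof.* A split that is not strong divides the branches of a complete or star node into two groups of at least two branches. The union of one branch from each group is a side of a crossing split. By Lemma 17, this side has at most four runs.

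So the strong splits are exactly the splits whose sides have at most two runs and that cross no split whose sides have at most four runs. This is first-order definable. The sides avoiding $z$, ordered by inclusion, form the tree $T-z$. Restricting the diagram to one frontier vertex of each branch gives a diagram of $Q_t$. ∎

*Proof of Theorem 1(2).* Components can be found by Lemma 3, canonized separately, sorted by their models and concatenated. Components with at most two vertices are trivial. So let $O$ be connected with at least three vertices. We run the following procedure for all $z\in V$ and return an output with the least model.

At an inner node $t$, call the branch containing $z$ number $0$. The other branches correspond to the children of $t$. A *pattern* is a diagram of $Q_t$ of the form $0\,\omega\,0\,\omega'$. We make $T-z$ into a scheme.

- Leaves are free and labeled by their colors.
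- If $Q_t$ is complete or a star, then $t$ is free, and its label records which row of the table below applies. An order $\nu$ of the children stands for the listed pattern. In the last row, $c$ is omitted from $\nu$ and marked by an extra bit in its own labels.
- Every other node is bound. Read the diagram of $Q_t$ from either occurrence of $0$ in either direction. Each resulting pattern gives an option. Its order is that of first occurrences, and its label is the pattern with the children renamed by their positions.

| $Q_t$ | pattern |
|---|---|
| complete | $0\,\nu\,0\,\nu$ |
| star with center $0$ | $0\,\nu\,0\,\nu^{\rm rev}$ |
| star with center $c\ne0$ | $0\,c\,0\,\nu\,c\,\nu^{\rm rev}$ |

By Fact 16, the scheme depends only on $O$ and $z$. Lemma 7 selects a pattern at every inner node.

Assign to a leaf $v$ the pair of words $(v,v)$. At an inner node $t$ with pattern $0\,\omega\,0\,\omega'$, replace the first and second occurrence of each child $i$ by the words $\alpha_i$ and $\alpha_i'$ of its pair. This turns $(\omega,\omega')$ into $(\alpha_t,\alpha_t')$.

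Let $A_t$ be the set of leaves below $t$. We claim that $\alpha_t\alpha_t'$ is a diagram of $O[A_t]$ in which exactly the frontier vertices of $A_t$ occur in both words. Substitution preserves the diagram within each child. Vertices below different children $i,j$ alternate iff both are frontier vertices and $ij$ is an edge of $Q_t$. This is their adjacency in $O$, because branches are sides of splits. The same reasoning with branch $0$ identifies the frontier of $A_t$. The claim follows by induction.

For the neighbor $t$ of $z$, the word $z\,\alpha_t\,z\,\alpha_t'$ is therefore a diagram of $O$. Its model is determined by the shape and the color of $z$.

It remains to perform the substitutions in $\mathsf{TC}^0$. Passing from a child to its parent maps "first word" and "second word" either identically or both to the same word. So the word containing a given letter at a given ancestor is determined by the last non-identical step on the way up, if there is one. Two letters can now be compared in the pattern of their lowest common ancestor, and sorting gives the diagram. ∎

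**Corollary 19.** *For a CA graph or circle graph given by a representation, generators and the order of the automorphism group can be computed in $\mathsf{NC}^1$.*

*Proof.* Two outputs with equal models give an isomorphism. Using colors, we find in parallel, for all $i$ and $w$, an automorphism that fixes $v_1,\dots,v_{i-1}$ and maps $v_i$ to $w$, if one exists. These automorphisms generate the group. Its order is the product over $i$ of the numbers of successful $w$, and iterated multiplication is in $\mathsf{TC}^0$ [16]. ∎

## 7 Lower Bounds

*Proof of Theorem 1(3).* Membership follows by comparing canonical models. For hardness, isomorphism of rooted trees given as parenthesis strings is $\mathsf{NC}^1$-hard under $\mathsf{AC}^0$ reductions [18].

Join every node of a rooted tree to all its descendants. The resulting graph determines the tree: deleting a universal vertex leaves as components the graphs of the subtrees of the root. Matching the parentheses gives an interval representation of this graph. The preorder followed by the reversed postorder is a diagram of it. Both are computable in $\mathsf{TC}^0$. ∎

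A given representation does not always help this much. An *$H$-representation* assigns to each vertex a connected subgraph of a subdivision of a fixed graph $H$, with adjacency meaning intersection. Paths and cycles $H$ yield the interval and CA graphs.

**Theorem 20.** *Let $H$ be connected with a vertex of degree at least four or two vertices of degree three. Then isomorphism of colored graphs given by $H$-representations is $\mathsf L$-hard under $\mathsf{NC}^1$ reductions.*

*Proof.* A suitable subdivision of $H$ contains a connected *center*, namely a vertex or a path, with four long disjoint legs attached. We reduce from undirected non-reachability between distinct vertices $s,t$, which is $\mathsf L$-hard [7]. By subdividing edges, assume that the input graph is bipartite with ordered sides $P,Q$.

For each $i\in P$ create one-point subgraphs $i^0,i^1$ of color $i$ on the first and second leg, placed outward in the order of $P$. Treat $Q$ likewise on the other two legs. For each edge $e=ij$ with $i\in P$ and each bit $b$, create a connected subgraph $e^b$ of color $e$ containing the center. Of the one-point subgraphs, it contains exactly $i^b$, $j^b$, and both copies of all predecessors of $i$ in $P$ and of $j$ in $Q$. Obtain $G_c$ by giving $s^0$ and $t^c$ two new colors.

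A color-preserving bijection from $G_0$ to $G_1$ fixes or swaps each pair. It fixes the pair of $s$ and swaps that of $t$. It is an isomorphism iff it treats the pairs of $i$, $e$ and $j$ alike for every edge $e=ij$. Such a bijection exists iff $s$ and $t$ lie in different components. ∎

## Conclusion

For CA graphs and circle graphs given by representations, isomorphism has the same complexity as for trees given by strings. For CA graphs given by adjacency matrices, the remaining cost is that of undirected connectivity.

Theorem 20 shows that, unless $\mathsf L=\mathsf{NC}^1$, the circle cannot be replaced by a connected host that branches, with two possible exceptions. Up to subdivision, these are the claw and a cycle with one pendant edge. We have not settled these two cases.

## Appendix

*Proof of Lemma 17.* Let $\{A,B\}$ be a strong split with frontiers $A',B'$. Call the components of $O-(A'\cup B')$ *attachments*. Each lies in $A$ or in $B$ and has a neighbor in the corresponding frontier.

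**Step 1: the frontiers.** Restrict the diagram to $A'\cup B'$. Every vertex of either frontier joins opposite gaps of the other. Thus the runs of $A'$ and $B'$ come in pairs containing the same vertices. Every pair from $A'$ alternates with every pair from $B'$, so the cyclic word is
$$\gamma_1\cdots\gamma_p\,\gamma_1'\cdots\gamma_p'.$$
Here $\gamma_i$ and $\gamma_i'$ list the same set $K_i$, the $K_i$ lie alternately in $A'$ and $B'$, and $p$ is even. Distinct sets $K_i$ are completely joined.

If $p\ge4$, both frontiers are connected. By Lemma 3, each attachment lies in one gap of the frontier of the other side. It therefore has neighbors in only one $K_i$. Then $K_1\cup K_2$, together with its attachments, is a side of a split crossing $\{A,B\}$.

Hence $p=2$, and the restricted word is $\alpha\beta\alpha'\beta'$, where $\alpha,\alpha'$ list $A'$ and $\beta,\beta'$ list $B'$. The *span* of one of these four words is the arc from its first to its last letter.

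Every point inside the span of $\beta$ is separated from $\alpha$ by the first vertex of $\beta$, and from $\alpha'$ by the last. A similar statement holds for $\beta'$, and every vertex of $B'$ separates $\alpha$ from $\alpha'$. No vertex of $B'$ separates two endpoints of an attachment $Z\subseteq A$. Consequently:

$(\dagger)$ The endpoints of $Z$ all lie in the gap of $B'$ containing $\alpha$, or all in the gap containing $\alpha'$, or all in the union of the spans of $\beta$ and $\beta'$.

**Step 2: the spans.** Suppose the third alternative holds. A vertex of $Z$ overlaps all of $A'$ if it joins the two spans, and none of $A'$ otherwise. Some $t\in Z$ does join them. It overlaps no vertex of $B$ and separates the first and last letter of $\beta$. So it divides $B$ into nonempty sets $B_1,B_2$ without edges between them.

Every vertex of $B_1\cup Z$ has, outside this set, either no neighbors or exactly the neighbors $A'$. Thus $B_1\cup Z$ is a side of a split crossing $\{A,B\}$, a contradiction. Hence the spans of $\beta,\beta'$ contain no endpoint of $A$. Symmetrically, the spans of $\alpha,\alpha'$ contain no endpoint of $B$.

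**Step 3: between the spans.** Suppose $A$ has more than two runs. After rotating or reversing the diagram, the stretch from $\alpha$ to $\beta$ contains an endpoint of an attachment $Y\subseteq B$ followed by an endpoint of an attachment $Z\subseteq A$.

By $(\dagger)$, $Z$ lies in the gap of $B'$ containing $\alpha$. Since it has a neighbor in $A'$, it also has an endpoint before the last letter of $\alpha$ in this gap. Symmetrically, $Y$ has an endpoint after the first letter of $\beta$ and before $\alpha'$. These four endpoints occur in the order $Z,Y,Z,Y$. But $Y$ lies in one gap of $Z$ by Lemma 3, a contradiction. So $A$, and with it $B$, has at most two runs. ∎
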